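\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{plain}
\newtheorem*{thmexact}{Theorem \ref{thm:exact}}
\newtheorem*{thmgap}{Theorem \ref{thm:gap}}
\DeclareMathOperator{\bn}{bn}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}

\title{THE COMPLEXITY OF THE BASIS NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{basis number} of a graph is the least $k$ for which its cycle space has a basis using no edge more than $k$ times. By MacLane's theorem, the graphs of basis number at most $2$ are the planar graphs. We show that for every $k\ge 3$ it is NP-complete to decide whether the basis number is at most $k$. We also show that for all large $k$ it is NP-hard to distinguish basis number at most $k$ from basis number greater than $k+c\sqrt k$, where $c>0$ is an absolute constant. In particular, the basis number cannot be approximated within any additive constant unless $\mathrm P=\mathrm{NP}$.
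\end{abstract}

\section{Introduction}

The edge sets of a graph $G$ in which every vertex has even degree form a vector space over $\mathbb F_2$, the \emph{cycle space} $\cC(G)$. A classical theorem detects planarity from the bases of this space.

\begin{lem}[MacLane's planarity criterion \cite{maclane}]
A graph $G$ is planar if and only if $\cC(G)$ has a basis in which no edge is used more than twice.
\end{lem}

\noindent In 1981, Schmeichel turned this criterion into a hierarchy.

\begin{defn}[\cite{schmeichel}]
A \emph{$k$-basis} of $G$ is a basis of $\cC(G)$ in which no edge is used more than $k$ times. The \emph{basis number} $\bn(G)$ is the least $k$ for which $G$ has a $k$-basis.
\end{defn}

Much is now known about how large this parameter can be. Lehner and Miraftab \cite{lm} proved that toroidal graphs have a $3$-basis, and that $\bn(G)=O(\log^2 g)$ for graphs of genus $g$. Knauer \cite{knauer} obtained the optimal bounds $O(\log g)$ and, for graphs on $n$ vertices, $O(\log n)$. The latter improves a bound of Freedman and Hastings \cite{fh}, and Long, Pettie and Saranurak \cite{lps} showed how to attain it in polynomial time. Geniet and Giocanti \cite{gg} proved that the basis number is bounded on every proper minor-closed class; see also \cite{mmy}.

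These results leave a basic question open: which graphs have a $k$-basis? For $k=2$ there are forbidden minors and fast algorithms. For $k\geq 3$ we are not aware of any characterisation, efficient algorithm or hardness result. The question also arises in quantum fault tolerance, where the cost of lattice surgery depends on the quality of a cycle basis and heuristics are used to find a good one \cite{wi}. We show that MacLane's case is the last tractable one.

\begin{thm}\label{thm:exact}
For every $k\ge 3$, it is NP-complete to decide whether $\bn(G)\le k$. This remains true within a proper minor-closed class depending on $k$.
\end{thm}

\noindent Thus, unless $\mathrm{NP}=\mathrm{coNP}$, there is no analogue of Kuratowski's theorem giving efficiently checkable obstructions to a $k$-basis for any $k\ge3$.

One might still hope for an answer that is almost exact, as Vizing's theorem provides for the chromatic index. Our second theorem rules this out.

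\begin{thm}\label{thm:gap}
There is a constant $c>0$ such that, for every sufficiently large $k$, it is NP-hard to distinguish graphs with $\bn(G)\le k$ from graphs with $\bn(G)>k+c\sqrt k$.
\end{thm}

\begin{cor}\label{cor:additive}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm determines the basis number up to an additive constant. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no such algorithm determines it up to an additive error of $c'(\log n)^{1/10}$ on $n$-vertex graphs, where $c'>0$ is a constant.
\end{cor}

\noindent An additive error of $O(\log n)$ is achievable by \cite{knauer,lps}, so the last statement is best possible up to the exponent. We do not determine whether the basis number can be approximated within a constant \emph{factor}. Theorem~\ref{thm:exact} only excludes factors below $4/3$.

\section{Preliminaries}

Graphs are finite and loopless, and may have parallel edges. Subdividing an edge does not change the basis number \cite[Lemma~3.6]{bbbmm}, so our results also hold for simple graphs. We identify subgraphs with their edge sets and write $+$ for symmetric difference. Elements of $\cC(G)$ are called \emph{even} sets. If $G=(V,E)$ is connected, then $\cC(G)$ has dimension $\beta(G)=|E|-|V|+1$.

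Families of edge sets may have repeated members. The \emph{charge} of an edge is the number of members containing it. Any family generating $\cC(G)$ can be turned into a basis consisting of cycles without increasing any charge: split the members into edge-disjoint cycles and discard the superfluous ones. The cycles formed by parallel edges $e_1,\dots,e_s$ are generated by the \emph{consecutive digons} $\{e_i,e_{i+1}\}$, which charge each edge at most twice.

Our reductions start from the following two results.

\begin{lem}[\cite{ans}]\label{lem:ham}
It is NP-complete to decide whether a connected cubic bipartite planar simple graph has a Hamiltonian cycle.
\end{lem}

\begin{lem}[\cite{fhks}, building on \cite{petrank}]\label{lem:col}
There is an $\varepsilon>0$ for which it is NP-hard to distinguish $3$-colourable $5$-regular graphs from $5$-regular graphs in which every $3$-colouring makes at least an $\varepsilon$-fraction of the edges monochromatic.
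\end{lem}

We also need two standard facts about a hypergeometric random variable $Y$ with sample size $s$. First, $\Pr(Y\le \mathbb EY-x)\le e^{-2x^2/s}$ for $x\geq 0$ \cite{hoeffding}. Second, $Y$ takes no value with probability greater than $O(1/\sqrt{\operatorname{Var}Y})$. The second fact follows from the Berry--Esseen theorem, because $Y$ is distributed as a sum of independent Bernoulli variables \cite{vm}.

\section{Recognising graphs of basis number at most $k$}

In this section we first allow each edge its own bound on the charge. We show that edges with bounds $2$ and $2k-2$ can be simulated by ordinary graphs, and that these two bounds suffice to encode Hamiltonicity.

A \emph{network} is a connected graph $G$ with a positive integer \emph{capacity} on each edge. A family \emph{fits} if no charge exceeds the corresponding capacity. The network is \emph{feasible} if some family generating $\cC(G)$ fits. Given two distinct \emph{terminals} $u,v$, a \emph{join} is an edge set whose vertices of odd degree are exactly $u$ and $v$. Let $\tau(G)$ be the largest $t$ such that some generating family, together with $t$ joins, fits. We put $\tau(G)=-1$ if $G$ is not feasible.

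This is a variant of the augmented basis number of Bazargani, Biedl, Bose, Maheshwari and Miraftab \cite[Section~3]{bbbmm}, and the first half of the next proof is their argument. The converse is the reason for using many copies in series.

\begin{lem}\label{lem:chain}
Let $H$ be a network with terminals and $\tau(H)=t\ge1$, and let $s$ exceed the sum of its capacities. Let $G'$ arise from a network $G$ by replacing an edge $e$ of capacity $t$ with a chain of copies $H_1,\dots,H_s$ of $H$, glued in series at their terminals. Then $G'$ is feasible if and only if $G$ is. If $G$ has terminals, then $\tau(G')=\tau(G)$.
\end{lem}

\begin{proof}
An even set or join of $G'$ either restricts to an even set in every $H_i$, or restricts to a join in every $H_i$. In the second case we say that it \emph{crosses} the chain. Project it to $G$ by deleting its part in the chain, and adding $e$ if it crosses. This maps joins to joins, and maps $\cC(G')$ onto $\cC(G)$ with kernel $\bigoplus_i\cC(H_i)$.

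Suppose that a generating family and some joins fit in $G$. In each $H_i$ choose a generating family and $t$ joins that fit. Replace each of the at most $t$ occurrences of $e$ by one of these joins in every $H_i$, using no join twice, and add the generating families of the $H_i$. The result fits in $G'$, and its even members generate $\cC(G')$.

Conversely, suppose that a generating family and some joins fit in $G'$, and that $r$ of these sets cross the chain. Each of them uses an edge of $H_1$, so $r<s$. Let $W_i\subseteq\cC(H_i)$ be spanned by the restrictions to $H_i$ of the sets that do not cross. The restrictions of all the sets to the chain span a space containing $\bigoplus_i\cC(H_i)$. Hence
\[
\sum_{i=1}^s\bigl(\dim\cC(H_i)-\dim W_i\bigr)\le r<s,
\]
and $W_i=\cC(H_i)$ for some $i$. A generating family and $r$ joins therefore fit in this $H_i$, so $r\le t$. Thus the projected sets fit in $G$.
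\end{proof}

\begin{lem}\label{lem:delete}
Let $H$ be a network with terminals $u,v$, and let $H^+$ arise by adding an edge $e=uv$ of capacity $t$. If $\tau(H^+)\ge t$, then $\tau(H)\ge2$.
\end{lem}

\begin{proof}
We begin with a claim from linear algebra. Let $V$ be an $\mathbb F_2$-space with basis $Q_1,\dots,Q_j$, let $f$ be the linear form with $f(Q_a)=1$ for all $a$, and let $P_1,\dots,P_{j-1}\in V$ satisfy $f(P_b)=1$. Then there are $j-1$ disjoint pairs in the list $Q_1,\dots,Q_j,P_1,\dots,P_{j-1}$ whose sums span $\ker f$.

This is trivial for $j=1$. If some $P_b$ has coefficient $0$ at some $Q_a$, pair these two. The other $Q$'s form a basis of $V/\langle P_b+Q_a\rangle$, and induction applies. Otherwise every $P_b$ equals $Q_1+\dots+Q_j$, and we pair $P_b$ with $Q_b$ for $b<j$. The resulting vectors $P_b+Q_b$ are independent: adding an odd number of them gives coefficient $1$ at $Q_j$, and adding a positive even number gives a non-empty sum of distinct $Q_b$. This proves the claim.

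Now take a basis $\cB$ of $\cC(H^+)$ and $t$ joins that fit in $H^+$. Let $j\ge1$ be the number of members of $\cB$ containing $e$. Deleting $e$ from them gives joins $Q_1,\dots,Q_j$ of $H$. At most $t-j$ of the $t$ chosen joins contain $e$, so we can find $j$ of them, say $P_1,\dots,P_j$, that lie in $H$.

Let $W$ be spanned by the members of $\cB$ avoiding $e$, and let $V$ be the space of all even sets and joins of $H$, taken modulo $W$. Then $Q_1,\dots,Q_j$ is a basis of $V$, and $\ker f=\cC(H)/W$. The $j-1$ sums given by the claim and the members of $\cB$ avoiding $e$ generate $\cC(H)$. They fit together with the two joins that remain unpaired.
\end{proof}

Fix $k\ge3$. Call an integer $t\ge2$ \emph{attainable} if $t=\tau(H)$ for some network $H$ all of whose capacities equal $k$. A single edge shows that $k$ is attainable. Two parallel edges show that $2k-2$ is attainable. By Lemma~\ref{lem:chain}, if all capacities of $H$ are attainable and $\tau(H)\ge2$, then $\tau(H)$ is attainable.

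\begin{lem}\label{lem:two}
The integer $2$ is attainable.
\end{lem}

\begin{proof}
Let $t$ be the least attainable integer, and suppose that $t\ge3$. All edges in this proof have capacity $t$. The basis number is unbounded \cite{schmeichel}, so there is an infeasible network $F$. It becomes feasible if every edge is replaced by $\beta(F)$ parallel edges: let each member of a basis of $\cC(F)$ use its own copies, and add the consecutive digons. Adding these parallel edges one at a time, we find an infeasible network $F_0$ which becomes feasible when one edge $e_1=uv$ is added.

Let $F_i$ be $F_0$ with $i$ new edges $e_1,\dots,e_i$ between the terminals $u$ and $v$. Take a basis that fits in $F_1$, replace $e_1$ by $e_2$ in one of its members, and add $\{e_1,e_2\}$ and $\{e_2,e_3\}$. This family generates $\cC(F_3)$, fits, and uses $e_3$ only once. Hence $\tau(F_3)\ge t-1\ge2$.

Let $i$ be least with $\tau(F_i)\ge2$, and note that $i\ge1$. The number $\tau(F_i)$ is attainable, so it is at least $t$. Lemma~\ref{lem:delete} now gives $\tau(F_{i-1})\ge2$, a contradiction.
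\end{proof}

Let $B$ be a connected simple bipartite graph with sides $L$ and $R$, each of size at least $2$, and let $r\ge2$. Write $E(x)$ for the set of edges of $B$ at $x$. A cyclic order of $E(B)$ splits each $E(x)$ into maximal runs of consecutive elements, which we call \emph{arcs}. The order is \emph{good} if $E(x)$ has at most $r$ arcs for every $x\in L$, and one arc for every $x\in R$.

Form a network $B^*$ as follows. Give the edges of $B$ capacity $2$. Add a vertex joined to all of $L$ by edges of capacity $2r$, and a vertex joined to all of $R$ by edges of capacity $2$.

\begin{lem}\label{lem:order}
The network $B^*$ is feasible if and only if $E(B)$ has a good cyclic order.
\end{lem}

\begin{proof}
Restriction to $E(B)$ identifies $\cC(B^*)$ with the space of subsets $Z\subseteq E(B)$ of even cardinality. The element corresponding to $Z$ contains the new edge at $x$ exactly when $|Z\cap E(x)|$ is odd. The consecutive pairs of any cyclic order generate this space. They charge each edge of $B$ twice, and the new edge at $x$ twice for each arc of $E(x)$. So a good order makes $B^*$ feasible.

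Conversely, take a basis that fits, and adjoin the sum of all its members. We obtain $|E(B)|$ non-empty sets of even cardinality which cover each element of $E(B)$ exactly twice. All of them must therefore be pairs, and they form a $2$-regular graph on $E(B)$. This graph is connected because the pairs generate the space, so it defines a cyclic order. Adjoining the sum raised each charge by at most $1$. The new charges and the capacities are all even, so the enlarged family still fits, and the order is good.
\end{proof}

The remaining step follows the idea of West and Shmoys \cite{ws}, who reduced Hamiltonicity of cubic graphs to the problem of representing a graph with few intervals per vertex.

\begin{thmexact}
For every $k\ge 3$, it is NP-complete to decide whether $\bn(G)\le k$. This remains true within a proper minor-closed class depending on $k$.
\end{thmexact}

\begin{proof}
A $k$-basis can be verified by Gaussian elimination, so the problem is in NP.

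Put $r=k-1$, and let $B_0$ be a graph as in Lemma~\ref{lem:ham}, with sides $L_0$ and $R_0$. If $r=2$, let $B=B_0$. If $r>2$, attach the following gadget at each $x\in L_0$. Take two new vertices $x',x''$. Join $x$ to each of them by $r-2$ paths of length two, and join $x'$ to $x''$ by $r+2$ paths of length two. Put $x',x''$ on the side $L\supseteq L_0$, and the midpoints of the paths on the side $R\supseteq R_0$.

The resulting graph $B$ is planar and bipartite. Vertices of $L_0$ have degree $2r-1$, the other vertices of $L$ have degree $2r$, and vertices of $R$ have degree $2$ or $3$. Moreover,
\begin{equation}\label{eq:tight}
|E(B)|=r|L|+|R|,
\end{equation}
since both sides equal $3|L_0|$ if $r=2$, and $(6r-1)|L_0|$ if $r>2$. We claim that $E(B)$ has a good cyclic order if and only if $B_0$ is Hamiltonian.

A Hamiltonian cycle of $B_0$ and the gadgets together form a connected even subgraph. Order its edges along an Euler tour. The remaining edges form a perfect matching of $B_0$. Insert each of them between the two edges of the tour at its end in $R_0$. Every vertex of $R$ now has one arc. A vertex of $L_0$ is visited $r-1$ times and meets one matching edge, while the other vertices of $L$ are visited $r$ times. Hence the order is good.

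Conversely, take a good order. Label a consecutive pair by $x$ if both its members lie in $E(x)$. As $B$ is simple, no pair has two labels. The number of pairs labelled $x$ is $\deg(x)$ minus the number of arcs of $E(x)$. This is positive for every $x$, and its sum over all $x$ is at least $2|E(B)|-r|L|-|R|=|E(B)|$, by \eqref{eq:tight}. So every consecutive pair has a label, and every vertex occurs as a label.

If the two pairs containing an edge have different labels, these labels are the ends of that edge. Such edges, taken in cyclic order, therefore form a closed trail through all vertices of $B$. Each gadget meets the rest of $B$ in a single vertex, so the part of the trail in $B_0$ is connected, spanning and even. Since $B_0$ is cubic, it is a Hamiltonian cycle. This proves the claim.

The capacities of $B^*$ are $2$ and $2k-2$, and both are attainable. Using Lemma~\ref{lem:chain}, replace each edge of $B^*$ by one of two fixed networks with all capacities equal to $k$. This produces, in polynomial time, a graph $G$ such that $\bn(G)\le k$ if and only if $B^*$ is feasible. By Lemma~\ref{lem:order} and the claim, this happens if and only if $B_0$ is Hamiltonian.

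Finally, $B^*$ is a planar graph with two added vertices, and $G$ arises from it by replacing edges with graphs of bounded size. Hence $G$ has no $K_t$ minor, for some $t$ depending only on $k$.
\end{proof}

\section{Approximating the basis number}

The graphs in this section contain many \emph{thetas}, each consisting of three paths with common ends. A counting argument will force a basis of small charge to contain two of the three cycles of almost every theta, and so to use one of the three paths twice. These choices can be perfectly balanced if a given graph is $3$-colourable. If it is far from $3$-colourable, any choices cause fluctuations of order $\sqrt k$.

The counting argument refines the girth bound of Banks and Schmeichel \cite{bs}. Using large girth to force prescribed paths is an idea from hardness proofs for routing \cite{az}, and we remove short cycles by a random blow-up in the manner of \cite{fv}. A square-root gap of the same kind is known for the discrepancy of set systems \cite{cnn}.

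Let $\varepsilon\le1/5$ be as in Lemma~\ref{lem:col}, and call the graphs of the second kind in that lemma \emph{far}. Put $\delta=\varepsilon/9$ and fix an even integer $K\ge576/\delta^2$. Throughout, $c_1,c_2,c_3$ are positive absolute constants, $q$ is a sufficiently large integer, and
\[
k=4q+1,\qquad \ell=Kq,\qquad d=k^2 .
\]

We first need a layered graph of large girth, which we obtain as in \cite{margulis}. The matrices $\rho=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group, and hence so do the matrices $s_i=\rho^i\sigma\rho^{-i}$ for $1\le i\le d$. A non-empty reduced word of length less than $3\ell$ in the $s_i$ is a non-identity matrix with entries of absolute value at most $3^{9\ell d}$. It therefore remains non-trivial in the group $\Gamma=\mathrm{SL}_2(\mathbb Z/3^{9\ell d+1}\mathbb Z)$, which has order $2^{O(k^3)}$.

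The \emph{frame} has layers $\Gamma\times\{j\}$ for $0\le j\le\ell$, and an edge from $(x,j)$ forward to $(xs_i,j+1)$ for all $x\in\Gamma$, $i\le d$ and $j<\ell$. It has $\ell d|\Gamma|$ edges and girth at least $3\ell$.

We equip the frame with $b=3qd|\Gamma|$ \emph{strands}. Each strand has a colour in $\{1,2,3\}$ and runs forward from layer $0$ to layer $\ell$. At each vertex of layer $0$ we start $qd$ strands of each colour. We extend them layer by layer so that every edge receives exactly $q$ strands of each colour. Every vertex then receives $qd$ of each colour. The extension uses two rules.
\begin{itemize}
\item At a vertex of layer $\ell/2$, index both the incoming and the outgoing edges by $\mathbb Z_d$. Number the strands on each incoming edge $0,\dots,3q-1$, so that the number determines the colour. Send strand $t$ of incoming edge $i$ to outgoing edge $i+t$.
\item At a vertex of any other layer $j<\ell$, distribute the strands of each colour uniformly at random, $q$ to each outgoing edge. We call these $\ell-1$ layers \emph{random}.
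\end{itemize}
By the girth, the common edges of two strands form a subpath. By the first rule, this subpath has no interior vertex in layer $\ell/2$. Therefore
\begin{equation}\label{eq:overlap}
\text{two distinct strands share at most $\ell/2$ edges.}
\end{equation}

For a set $X$ of strands, let $X(e)$ be the set of its members through the edge $e$. For a vertex $h$, let $p_a(h)$ be the proportion of the strands of colour $a$ through $h$ that belong to $X$. Call $h$ \emph{pure} if $(p_1(h),p_2(h),p_3(h))$ is within $\ell_1$-distance $\delta$ of one of the three standard unit vectors. Let $I(X)$ be the number of impure vertices in the random layers.

\begin{lem}\label{lem:frame}
With probability at least $1/2$, every set $X$ of strands satisfies
\[
\sum_e\bigl||X(e)|-q\bigr|\ \ge\ c_1\sqrt q\,\Bigl(\frac{\delta d\,I(X)}{24}-2b\Bigr).
\]
\end{lem}

\begin{proof}
The strands are named before they are extended, so we may fix $X$ in advance. Expose the construction layer by layer, and fill the outgoing edges one at a time. The purity of a vertex is determined before its outgoing edges are filled. At each impure vertex of a random layer, call the first $\lceil\delta d/6\rceil$ outgoing edges \emph{trials}. A trial $e$ \emph{succeeds} if $\bigl||X(e)|-q\bigr|\ge c_1\sqrt q$.

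We claim that each trial succeeds with conditional probability at least $1/2$. Let $p_a'$ be the proportion of members of $X$ among the strands of colour $a$ still waiting at the vertex $h$. Less than a $\delta/6$-fraction of these strands have left, so $|p_a'-p_a(h)|\le\delta/6$. Thus $p'=(p_1',p_2',p_3')$ is at distance greater than $\delta/2$ from every standard unit vector. Now $|X(e)|$ is a sum of three independent hypergeometric variables, with sample size $q$ and means $qp_a'$, drawn from populations of size at least $2q$.

If some $p_a'$ lies in $[\delta/6,1-\delta/6]$, the corresponding variable has variance at least $\delta q/24$. Then $|X(e)|$ takes no value with probability greater than $O(1/\sqrt{\delta q})$, and the claim follows if $c_1$ is small enough. Otherwise $p'$ is within $\delta/2$ of a $0$--$1$ vector whose coordinates do not sum to $1$. Then the mean of $|X(e)|$ differs from $q$ by at least $q/2$, and its variance is at most $q$, so the claim follows from Chebyshev's inequality.

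Let $T\ge\delta d\,I(X)/6$ be the number of trials and $S$ the number of successes. Each trial multiplies $2^{T/4-S}$ by a factor of conditional expectation at most $2^{1/4}\cdot\frac34<1$. Hence $\mathbb E\,2^{T/4-S}\le1$, and $S<T/4-2b$ has probability at most $2^{-2b}$. A union bound over the $2^b$ sets $X$ completes the proof.
\end{proof}

Now let $F$ be a $5$-regular graph. Form a set $U$ of \emph{points} from five disjoint copies of $V(F)$ and one further point $w_e$ for each edge $e$ of $F$. For each edge $e=uv$ and each of the five copies, create a \emph{triple} consisting of the copies of $u$ and $v$, followed by $w_e$. Every point lies in five triples, which we number $1,\dots,5$ at that point. There are $5|U|/3$ triples.

If $F$ is $3$-colourable, the points can be coloured so that every triple has all three colours. If $F$ is far, every $3$-colouring of the points gives the first two points the same colour in at least an $\varepsilon$-fraction of the triples.

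Call two points adjacent if they share a triple. Each point has at most ten neighbours. So we can greedily assign one of $\chi=11^{k^2}$ \emph{tags} to each point, such that distinct points at distance at most $k^2$ have distinct tags.

Put $N=5b^{3k^2}$. Construct one frame with its strands, and give every point $N$ copies of it. From now on, ``frame'' means one of these $N|U|$ disjoint copies. For each colour $a$, identify the strands of colour $a$ in the frames of any one point with a fixed set $\Omega_a$ of size $M=qd|\Gamma|N$. For each tag $i$ and colour $a$, choose independently a uniformly random bijection
\[
\pi_{i,a}\colon\{1,\dots,5\}\times\{1,\dots,M/5\}\to\Omega_a .
\]

For every triple $t$, colour $a$ and $x\le M/5$, we create a theta $\theta(t,a,x)$. At each point $u$ of $t$ it uses the strand $\pi_{i,a}(s,x)$, where $i$ is the tag of $u$ and $s$ is the number of $t$ at $u$. We add two new vertices $y$ and $z$, join $y$ to the first vertices of these three strands, and join $z$ to their last vertices. These six edges are the \emph{links} of the theta. Its three cycles are called \emph{planted}, and each has exactly $2\ell$ frame edges.

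Every strand belongs to exactly one theta. Let $H$ be the union of all frames and thetas. If $\Theta$ is the number of thetas and $m$ is the number of frame edges, then
\begin{equation}\label{eq:counts}
\Theta=M|U|,\qquad m=\ell d|\Gamma|N|U|=K\Theta,\qquad qm=\ell\Theta .
\end{equation}
Let $J$ be the bipartite graph in which each theta is adjacent to the three frames containing its strands. A theta is \emph{bad} if it lies on a cycle of $J$ of length at most $k^2$.

\begin{lem}\label{lem:glue}
For any outcome of the construction of the strands, the following both hold with probability at least $1/2$.
\begin{enumerate}
\item[(a)] At most $\Theta/k^2$ thetas are bad.
\item[(b)] Let $t$ be a triple with first two points $u,v$, let $a$ be a colour, and let $0\le j\le\ell$. Let $S_u$ and $S_v$ be sets containing proportions $\alpha$ and $\alpha'$ of the vertices of layer $j$ in the frames of $u$ and of $v$, respectively. Then at least $(\alpha\alpha'-\delta)M/5$ of the thetas $\theta(t,a,x)$ have a strand through $S_u$ and a strand through $S_v$.
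\end{enumerate}
\end{lem}

\begin{proof}
For (a), start at a fixed theta and explore $J$ by breadth-first search, examining all edges at nodes within distance $k^2/2$. At most $D=b^{k^2}$ edges are examined. The points encountered have distinct tags, so their bijections are independent. Examining a new edge reveals one value of some $\pi_{i,a}$ or $\pi_{i,a}^{-1}$. This value is uniform among at least $M-D$ possibilities, and at most $(D+1)b$ of them lead to a node already seen. So the theta is bad with probability at most
\[
\frac{D(D+1)b}{M-D}\le\frac1{4k^2}.
\]
By Markov's inequality, (a) fails with probability at most $1/4$.

For (b), fix all the data. The number of $x$ for which the strand at $u$ passes through $S_u$ is hypergeometric with mean $\alpha M/5$. Condition on this set of $x$. As $u$ and $v$ have different tags, the number of them for which the strand at $v$ passes through $S_v$ is again hypergeometric, with success proportion $\alpha'$. Each of the two numbers falls below its mean by $\delta M/10$ with probability at most $e^{-\delta^2M/10}$. If neither does, the required bound holds.

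The event in question depends only on two tags, two numbers in $\{1,\dots,5\}$, a colour, a layer, and two subsets of a set of size $|\Gamma|N$. Since $M=qd|\Gamma|N$ and $q$ is large, (b) fails with probability at most
\[
75\chi^2(\ell+1)\,4^{|\Gamma|N}\cdot2e^{-\delta^2M/10}\le150\chi^2(\ell+1)e^{-N}\le\tfrac14 .\qedhere
\]
\end{proof}

Call the construction \emph{typical} if the conclusions of Lemmas~\ref{lem:frame} and~\ref{lem:glue} hold. This has probability at least $1/4$. A \emph{selection} is a set $X$ of strands containing exactly one strand of each theta. It determines two planted cycles in each theta, namely those through the selected strand. Together these cycles give a frame edge $e$ the charge
\begin{equation}\label{eq:charge}
3q+|X(e)|.
\end{equation}
We write $x_+=\max\{x,0\}$, and sums over $e$ run over all frame edges.

\begin{lem}\label{lem:disc}
If $F$ is far and the construction is typical, then every selection $X$ satisfies
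\[
\sum_e\bigl(|X(e)|-q\bigr)_+\ge c_2\sqrt q\,m .
\]
\end{lem}

\begin{proof}
Fix a layer $j$, and let $\varphi$ be the proportion of impure vertices in layer $j$ over all frames. We show that $\varphi\ge\delta$. Label each pure vertex of this layer by the colour that witnesses its purity, and label impure vertices arbitrarily. Let $X^*$ be the set of strands whose colour is the label of their vertex in layer $j$. Each vertex contributes $qd$ strands to $X^*$, and at a pure vertex at most $\delta qd$ of them are missing from $X$. Therefore
\[
|X^*\setminus X|\le(\delta+\varphi)\Theta .
\]

Let $\alpha_{u,a}$ be the proportion of the vertices of layer $j$ in the frames of $u$ that are labelled $a$. Colour the points independently, giving $u$ the colour $a$ with probability $\alpha_{u,a}$. Since $F$ is far, taking expectations shows that $\sum_a\alpha_{u,a}\alpha_{v,a}$ is at least $\varepsilon$ on average over the triples $(u,v,w)$. By Lemma~\ref{lem:glue}(b), the number of thetas with at least two strands in $X^*$ is thus at least
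\[
(\varepsilon-3\delta)\cdot\frac{5|U|}3\cdot\frac M5=2\delta\Theta .
\]
Each of these thetas has a strand in $X^*\setminus X$. Hence $\varphi\ge\delta$.

The random layers therefore contain at least $\delta\ell|\Gamma|N|U|/2$ impure vertices in total. Sum the inequality of Lemma~\ref{lem:frame} over all frames. Since $2bN|U|=6m/K$, we obtain
\[
\sum_e\bigl||X(e)|-q\bigr|\ge c_1\sqrt q\,m\Bigl(\frac{\delta^2}{48}-\frac6K\Bigr)\ge\frac{c_1\delta^2}{96}\sqrt q\,m .
\]
Finally, $\sum_e(|X(e)|-q)=\ell\Theta-qm=0$, so the positive terms account for half of this sum.
\end{proof}

The next lemma shows that there are almost no cheap substitutes for planted cycles.

\begin{lem}\label{lem:short}
Let $Z$ be a cycle of $H$ with at most $k^2$ edges which contains no link of a bad theta. Then $Z$ is planted or has at least $3\ell$ frame edges.
\end{lem}

\begin{proof}
If $Z$ contains no link, this follows from the girth of the frames. Otherwise, let $J_Z$ consist of those edges $\theta R$ of $J$ for which $Z$ contains a link from the theta $\theta$ to the frame $R$. This graph is connected, has at most $k^2$ edges, and contains no bad theta. So it is a tree. A cycle crosses every cut an even number of times, so for each edge $\theta R$ of $J_Z$ both links from $\theta$ to $R$ belong to $Z$. It follows that every theta has degree $2$ in $J_Z$, and that all leaves are frames.

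Let $R$ be a frame of degree $r$ in $J_Z$, and let $P_1,\dots,P_r$ be the strands in $R$ of its neighbours. The set $(Z\cap R)+P_1+\dots+P_r$ is even, so it is empty or has at least $3\ell$ edges. If $r=1$, we get $Z\cap R=P_1$ or $|Z\cap R|\ge2\ell$. If $r=2$, we get $|Z\cap R|\ge\ell$ in both cases, using \eqref{eq:overlap} in the first.

Consequently $Z$ has at least $3\ell$ frame edges if $J_Z$ has three or more leaves, or is a path through three or more frames. In the remaining case $J_Z$ consists of one theta and two frames. Then either $Z$ follows the strand in both frames and is planted, or it has at least $\ell+2\ell$ frame edges.
\end{proof}

It remains to provide for the rest of the cycle space, leaving almost no spare capacity. Add a new vertex $o$, and consider the following $m+2\Theta$ \emph{auxiliary} cycles.
\begin{itemize}
\item For each frame edge $hh'$, take the triangle $ohh'$.
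\item For each theta, with $h_1,h_2,h_3$ the neighbours of its vertex $y$, take the $4$-cycles $oh_1yh_2$ and $oh_2yh_3$.
\end{itemize}
If a frame vertex $h$ lies on $D_h$ auxiliary cycles, join it to $o$ by $\lceil D_h/(k-2)\rceil$ parallel edges, and distribute these cycles so that each such edge is used at most $k-2$ times. Call the resulting graph $G$.

\begin{lem}\label{lem:main}
If $F$ is $3$-colourable, then $\bn(G)\le k$. If $F$ is far and the construction is typical, then $\bn(G)\ge k+c_3\sqrt q$.
\end{lem}

\begin{proof}
Given a selection $X$, let $\cB_X$ consist of the planted cycles it determines, the auxiliary cycles, and the consecutive digons at $o$. This family generates $\cC(G)$. Indeed, from any even set we can remove the links at the vertices $z$ by adding planted cycles, then the links at the vertices $y$ by adding $4$-cycles, and then the frame edges by adding triangles. What remains is a sum of digons. The family $\cB_X$ charges links at most $4$ times, edges at $o$ at most $k$ times, and a frame edge $e$ exactly $3q+|X(e)|+1$ times.

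If $F$ is $3$-colourable, colour the points so that every triple has all three colours. In the frames of each point, select the strands having the colour of that point. This is a selection with $|X(e)|=q$ for all $e$, so $\bn(G)\le4q+1=k$.

Now suppose that $F$ is far and the construction is typical. Put $\lambda=\max\{1,\bn(G)-k\}$. We may assume that $\lambda\le k$. Let $\cB$ be a $(k+\lambda)$-basis consisting of cycles. We first count its members that avoid $o$.

Let $\nu\le2m/k^2$ be the number of frame vertices, and let $A$ be the degree of $o$. As $\sum_hD_h=2(m+2\Theta)$, we have
\[
A\le\frac{2(m+2\Theta)}{k-2}+\nu\le\frac{8m}k,\qquad \beta(G)=A+m+4\Theta-\nu .
\]
At most $(k+\lambda)A/2$ members of $\cB$ pass through $o$. So the number of members contained in $H$ is at least
\[
m+4\Theta-\nu-\frac{(k-2)A}2-\frac{\lambda A}2\ \ge\ 2\Theta-\frac{k\nu}2-\frac{\lambda A}2\ \ge\ 2\Theta-\frac{5\lambda m}k .
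\]
The graph $H$ has at most $7m$ edges, each of charge at most $2k$. Hence at most $14m/k$ of these members have more than $k^2$ edges. By Lemma~\ref{lem:glue}(a), at most $12m/k$ of them contain a link of a bad theta. Discarding both kinds leaves a family $\cB_0$ with
\[
|\cB_0|\ge2\Theta-\frac{31\lambda m}k .
\]

Suppose that $p$ members of $\cB_0$ are planted. Adding up the charges of the frame edges, and using Lemma~\ref{lem:short} and \eqref{eq:counts}, we get
\[
2\ell p+3\ell(|\cB_0|-p)\le(k+\lambda)m=4\ell\Theta+(\lambda+1)m .
\]
Since $\ell/k\le K/4$, it follows that
\[
\ell(2\Theta-p)\le\frac{93\lambda m\ell}k+(\lambda+1)m\le25K\lambda m .
\]

By linear independence, $\cB_0$ contains at most two planted cycles of any theta. We can thus add $2\Theta-p$ planted cycles to the $p$ we have, and obtain exactly two in each theta. This family is determined by a selection $X$. The $p$ original cycles charge each frame edge at most $4q+1+\lambda$ times. The added cycles contribute a total charge of $2\ell(2\Theta-p)\le50K\lambda m$ to the frame edges. By \eqref{eq:charge},
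\[
\sum_e\bigl(|X(e)|-q\bigr)_+\le(\lambda+1)m+50K\lambda m\le(50K+2)\lambda m .
\]
Lemma~\ref{lem:disc} now gives $\lambda\ge c_3\sqrt q$, where $c_3=c_2/(50K+2)$. For large $q$ this exceeds $1$, so $\lambda=\bn(G)-k$.
\end{proof}

\begin{thmgap}
There is a constant $c>0$ such that, for every sufficiently large $k$, it is NP-hard to distinguish graphs with $\bn(G)\le k$ from graphs with $\bn(G)>k+c\sqrt k$.
\end{thmgap}

\begin{proof}
First let $k=4q+1$. The only random choices in the construction are the strands of one frame and the $3\chi$ bijections $\pi_{i,a}$. The number of possible outcomes depends on $k$ but not on $F$. So we can construct, in polynomial time, the disjoint union $\widehat G$ of the graphs $G$ over all outcomes. Its basis number is the largest of their basis numbers.

If $F$ is $3$-colourable, then $\bn(\widehat G)\le k$ by Lemma~\ref{lem:main}. If $F$ is far, then $\bn(\widehat G)\ge k+c_3\sqrt q$, because some outcome is typical. Lemma~\ref{lem:col} completes the proof in this case. For a general $k$, use $q=\lfloor(k-1)/4\rfloor$ and decrease the constant.
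\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
The first statement follows from Theorem~\ref{thm:gap} by taking $k$ large. For the second, note that $b=2^{O(k^3)}$ and $N=2^{O(k^5)}$, so a single random outcome $G$ has size $2^{O(k^5)}|U|$. Take $q=\lceil(\log|U|)^{1/5}\rceil$. Then $G$ can be sampled in polynomial time, and its number $n$ of vertices satisfies $\log n=O(\log|U|)$.

If $F$ is $3$-colourable, we always have $\bn(G)\le k$. If $F$ is far, then with probability at least $1/4$ we have $\bn(G)\ge k+\Omega((\log n)^{1/10})$. An algorithm whose error is less than half of this gap, applied to a few independent samples, solves the problem of Lemma~\ref{lem:col} with bounded error.
\end{proof}

The construction also limits the relaxation behind the logarithmic bounds of \cite{knauer,lps}. Let $\bn^*(G)$ be the least possible value of the largest expected charge, over all probability distributions on bases of $\cC(G)$. A uniformly random selection $X$ has $\mathbb E|X(e)|=q$, so the families $\cB_X$ show that $\bn^*(G)\le k$ for every $F$. The graph $K_6$ is far, since $\varepsilon\le1/5$. Hence, with no complexity assumption, there are graphs with $\bn^*(G)\le k$ and $\bn(G)\ge k+c_3\sqrt q$. We do not know whether $\bn(G)=O(\bn^*(G))$ holds for all graphs.

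\end{document}
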